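\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\trdeg}{trdeg}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\L{{\mathcal{L}}}

\begin{document}
\title[Explicit hyperbolic complete intersections]{Explicit hyperbolic complete intersections of almost minimal codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit families of smooth hyperbolic complete intersections of any dimension $n\geq 2$ and any multidegree $(d_1,\ldots,d_c)$ with $d_j\geq 2$, provided that $c\geq\min\{2n+26,\,3n-1\}$. Every $n$-dimensional complete intersection of $2n-2$ quadrics contains a line, so the bound is optimal up to an additive constant. Garcia-Fritz and Urz\'ua obtained such families for $n=2$ and $c\geq 8$.
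\end{abstract}

\maketitle

\section{Introduction}

Our aim is to write down hyperbolic complete intersections of low degrees, in every dimension, with almost as few equations as possible. The starting point is the theorem of Garcia-Fritz and Urz\'ua \cite[Theorem 1.6]{GU}, which gives explicit families of smooth hyperbolic complete intersection surfaces of any multidegree in codimension at least $8$. They deform singular towers of cyclic covers, on which entire curves are controlled by Vojta's method. We also deform singular covers, but we control entire curves by degeneration, following the approach of Shiffman and Zaidenberg \cite{SZ02,SZ05}, Duval \cite{Du}, and Huynh \cite{Hu}.

An \emph{entire curve} in a projective variety $X$, possibly singular or reducible, is a nonconstant holomorphic map $\C\to X$. We call $X$ \emph{hyperbolic} if it has none. By \cite{Br}, this is equivalent to Kobayashi hyperbolicity. A collection of forms is \emph{generic} if all their coefficients, taken together, are algebraically independent over $\Q$. By the Lindemann--Weierstrass theorem, one may take as coefficients the numbers $\exp(\sqrt2),\exp(\sqrt3),\exp(\sqrt5),\ldots$

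The basic example is an intersection of quadrics. Let $\ell_1,\ldots,\ell_r$ be distinct odd primes, and let $u_i,v_i,w_i$, $1\leq i\leq r$, be generic linear forms in $x_0,\ldots,x_n$. Consider the $n$-dimensional variety $X_t\subset\P^{n+2r}$ defined by
$$y_i^2=u_iv_i+t\,w_i^2,\qquad z_i^2=(u_i-v_i)(u_i-\ell_iv_i),\qquad i=1,\ldots,r.$$

\begin{theorem}\label{example}
If $r\geq n+13$, then $X_t$ is hyperbolic for all sufficiently small $t\neq0$.
\end{theorem}

For $t=0$, each pair of equations defines a cone over an elliptic curve. Bloch's theorem then limits the number of nonconstant ratios $u_i/v_i$ along an entire curve in $X_0$. If this curve is a limit of entire curves in the $X_t$, then each constant ratio gives a second condition: either the constant is an algebraic number, or every zero of $v_i$ along the curve is a zero of $w_i$. This is proved in Section \ref{cones}. In Section \ref{flags} we bound the number of generic conditions of the last kind that an entire curve can satisfy. A count of transcendence degrees finishes the proof in Section \ref{hyp}, where we obtain our main result.

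\begin{theorem}\label{main}
Let $n\geq2$ and $d_1,\ldots,d_c\geq2$, and let $b$ be the number of indices $j$ with $d_j\geq3$. There are explicit families of smooth hyperbolic complete intersections of dimension $n$ and multidegree $(d_1,\ldots,d_c)$ in $\P^{n+c}$ in each of the following cases:
\begin{itemize}
\item[(a)] $c+b\geq 2n+26$;
\item[(b)] $c+\min\{b,n\}\geq 3n-1$.
\end{itemize}
In particular, they exist for all multidegrees when $c\geq\min\{2n+26,3n-1\}$, and for all multidegrees with $d_j\geq3$ when $c\geq\min\{n+13,2n-1\}$.
\end{theorem}

The equations are given in Corollary \ref{families}. As in \cite{GU}, they involve deformation parameters which must be sufficiently small, and we do not estimate how small.

A complete intersection with $\sum(d_j-1)\leq2n-2$ contains a line \cite{DM}, and Demailly's conjecture \cite[Conjecture 0.18(b)]{Dem} predicts that a very general one is hyperbolic when $\sum(d_j-1)\geq2n$. If all degrees are $2$ or $3$, then $c+b=\sum(d_j-1)$. So for every mixture of quadrics and cubics, part (a) is optimal up to an additive constant independent of the dimension. For $n=2$, part (b) lowers the codimension $8$ of \cite{GU} to $5$. It contains all four parts of \cite[Theorem 1.6]{GU}, and all the multidegrees listed as missing at the end of that paper except $(2,2,2,2)$.

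We now compare with other work. Seo \cite{Seo} has completed the classification of algebraically hyperbolic very general complete intersections. Guo, Hou and Xie \cite{GHXs} have announced a proof of the Green--Griffiths--Lang conjecture for surfaces. Together, these results give the hyperbolicity of very general complete intersection surfaces of general type. Thus for $n=2$ we add only a short independent construction, and the main content of Theorem \ref{main} is in dimension $n\geq3$. In large dimension $n$, almost every hypersurface of degree at least $2n$ is hyperbolic \cite{GHXh}, but this gives neither specific equations nor examples of bounded degrees. Hyperbolic complete intersections also come from \cite{Bro,BD,Xie,CR}, where the degrees grow with the dimension. To our knowledge, the literature contains no bound on the codimension, linear in $n$, for the existence of hyperbolic intersections of quadrics. None of the results in this paragraph is used below.

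\section{Covers built from cones over curves}\label{cones}

\subsection{Local picture}
Let $\ell$ be an odd prime. A \emph{block} is a surface $\Sigma$ together with a form $B$, of one of the following types:
$$\begin{array}{lll}
(2,2): & \Sigma=\{z^2=(u-v)(u-\ell v)\}\subset\P^3, & B=y^2-uv;\\[2pt]
(3): & \Sigma=\P^2, & B=y(y-u)(y-\ell u)-uv^2;\\[2pt]
(d),\ d\geq4: & \Sigma=\P^2, & B=y^d-u^d-v^d.
\end{array}$$
The curve $C=\Sigma\cap\{B=0\}$ is smooth and defined over $\Q$, and $(u:v)$ is a finite morphism $C\to\P^1$. In the last case $C$ has genus at least $3$. In the first two cases it has genus one and is isogenous to the Legendre curve with parameter $\ell$, whose $j$-invariant is $256(\ell^2-\ell+1)^3/\ell^2(\ell-1)^2$. The largest prime in the denominator is $\ell$. Isogenous curves have the same primes of potentially good reduction, so distinct primes $\ell$ give non-isogenous curves.

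The next lemma rests on the classical consequence of Abel's theorem that a curve can meet a plane cubic in a single point only if that point is torsion. We write $\widehat\Sigma$ for the affine cone over $\Sigma$.

\begin{lemma}\label{crossing}
Let $x_\nu$ be holomorphic maps from a disc to $\widehat\Sigma$ such that $B(x_\nu)$ has no zeros. Assume that they converge locally uniformly to $\lambda\cdot a$, where $a$ is a nonzero vector with $[a]\in C$, and $\lambda\not\equiv0$ is a holomorphic function which has a zero. Then the point $[a]$ is defined over $\overline\Q$.
\end{lemma}

\begin{proof}
We place the zero at $\zeta=0$ and use induction on its order $m\geq1$. Choose a linear form $l$ with $l(a)=1$. By Hurwitz's theorem, $l(x_\nu)$ has a zero tending to $0$. After translating the variable and shrinking the disc, we may assume that $l(x_\nu(0))=0$. Write
$$x_\nu(\zeta)=\sum_j a_{\nu,j}\zeta^j,\qquad \rho_\nu=\max_{j<m}\|a_{\nu,j}\|^{1/(m-j)}.$$
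Then $\rho_\nu\to0$, and $\rho_\nu>0$ because $B(a_{\nu,0})\neq0$. By the Cauchy estimates, a subsequence of the maps $\tilde x_\nu(\zeta)=\rho_\nu^{-m}x_\nu(\rho_\nu\zeta)$ converges locally uniformly to a polynomial map $P\colon\C\to\widehat\Sigma$ of degree $m$. Its leading coefficient is a multiple of $a$, one of its lower coefficients has norm $1$, and $l(P(0))=0$. By Hurwitz's theorem, the polynomial $B(P)$ is either zero or a nonzero constant.

Suppose that $B(P)=0$. Then $[P]$ is a map $\P^1\to C$, hence constant. So $P=l(P)\cdot a$, where $l(P)$ vanishes at $0$ to an order between $1$ and $m-1$. This is impossible for $m=1$. For $m>1$ we apply the induction hypothesis to the $\tilde x_\nu$.

Suppose that $B(P)$ is a nonzero constant. Then $[P](\P^1)$ is a curve in $\Sigma$ which meets $C$ only at $[P](\infty)=[a]$. On a plane or a quadric cone, twice any curve is a hypersurface section. Therefore $\deg(C)[a]-H$ is torsion in $\mathrm{Pic}^0(C)$, where $H$ is the hyperplane class. The morphism $C\to\mathrm{Pic}^0(C)$ given by $Q\mapsto\deg(C)Q-H$ is nonconstant and defined over $\Q$, so $[a]$ is an algebraic point.
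\end{proof}

\subsection{Global picture}\label{global}
Let $Y\subset\P^N$ be a complete intersection of dimension $n$, and let $u_i,v_i,w_i$, $1\leq i\leq r$, be linear forms on $\P^N$. Take $r$ blocks $(\Sigma_i,B_i)$ of any types, with distinct primes $\ell_i$ and curves $C_i$. For each $i$ we add to the equations of $Y$ a new variable $y_i$ and the equation
\begin{equation}\label{eqB}
B_i(u_i,v_i,y_i)=t\,w_i^{\deg B_i}.
\end{equation}
If the block has type $(2,2)$, we also add a variable $z_i$ and the equation
\begin{equation}\label{eqS}
z_i^2=(u_i-v_i)(u_i-\ell_iv_i).
\end{equation}
This defines a projective variety $X_t$. Each new equation is monic in its new variable. Hence the projection $X_t\to Y$ is finite, and $X_t$ is a complete intersection of dimension $n$.

We use the following standard terminology; cf.\ \cite{NW}. A \emph{reduced representation} of $f\colon\C\to\P^N$ is a holomorphic lift $\tilde f\colon\C\to\C^{N+1}\setminus\{0\}$. Up to a constant, the characteristic function of $f$ is
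$$T_f(R)=\int_0^{2\pi}\log\|\tilde f(Re^{i\theta})\|\,\frac{d\theta}{2\pi}.$$
The map $f$ is rational if and only if $T_f(R)=O(\log R)$, and otherwise it is \emph{transcendental}. It has \emph{finite order} if $T_f(R)$ grows at most polynomially. In that case, Weierstrass products give a reduced representation whose components have finite order.

\begin{proposition}\label{limit}
Assume that $X_t$ is not hyperbolic for some arbitrarily small $t\neq0$. Then there are a transcendental entire curve $f\colon\C\to Y$ of finite order and a subset $I\subset\{1,\ldots,r\}$ with the following properties.
\begin{itemize}
\item[(i)] For $i\in I$, the curve $C_i$ has genus one, and $(u_i:v_i)\circ f$ is defined and lifts to a map $g_i\colon\C\to C_i$. The image of $g=(g_i)_{i\in I}$ is Zariski dense in $A=\prod_{i\in I}C_i$.
\item[(ii)] For $i\notin I$, the functions $u_i(\tilde f)$ and $v_i(\tilde f)$ are linearly dependent.
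\item[(iii)] If $u_i(\tilde f)=p\,v_i(\tilde f)\not\equiv0$ for a transcendental number $p$, then every zero of $v_i(\tilde f)$ is a zero of $w_i(\tilde f)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Brody's lemma \cite{Br}, there are nonzero $t_\nu\to0$ and entire curves $F_\nu\colon\C\to X_{t_\nu}$ with $\sup\|F_\nu'\|=\|F_\nu'(0)\|=1$ in the Fubini--Study metric. A subsequence converges locally uniformly to an entire curve $F$ in $X_0$ with bounded derivative. Its projection $f$ to $Y$ is nonconstant and has finite order. If $f$ is rational, we precompose all these maps with the exponential, so that $f$ becomes transcendental of order one.

The coordinates $(u_i,v_i,y_i)$, or $(u_i,v_i,y_i,z_i)$, of $F$ take values in the affine cone over $C_i$. So either they vanish identically, or they define a holomorphic map $g_i\colon\C\to C_i$. Let $I$ be the set of indices for which $g_i$ is defined and nonconstant. Then (ii) holds, and $C_i$ has genus one for $i\in I$. By the Bloch--Ochiai theorem \cite{NW}, the Zariski closure of $g(\C)$ is a translate of an abelian subvariety of $A$. The factors are pairwise non-isogenous, so this subvariety is a product of some of them. It surjects onto each factor, which proves (i).

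In (iii), the map $g_i$ is constant, and its value is not defined over $\overline\Q$. Suppose that $v_i(\tilde f)$ vanishes at a point where $w_i(\tilde f)$ does not. On a small disc around that point, choose reduced representations of the $F_\nu$ converging to one of $F$. By \eqref{eqB} and \eqref{eqS}, their coordinates in the $i$-th block satisfy the hypotheses of Lemma \ref{crossing} for large $\nu$. This is a contradiction.
\end{proof}

\section{Entire curves through subspaces of codimension two}\label{flags}

Property (iii) says that $f$ meets a hyperplane only along a given subspace of codimension two. Related divisibility conditions were studied by Corvaja and Zannier \cite{CZ}. Here the multiplicities are not controlled, and so we use a differential operator.

Let $k\geq1$. We grade $S=\C[x_0,\ldots,x_k,\xi_0,\ldots,\xi_k]$ by total degree, and we put $\mathfrak m=(x_0,\ldots,x_k)$. Given linear forms $\lambda_i,\mu_i$ on $\C^{k+1}$, $1\leq i\leq q$, we define the ideals
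$$J_i=\big(\lambda_i(x),\ \mu_i(x)\lambda_i(\xi)\big)\subset S.$$
The next proof evaluates Hilbert series at real points, in the manner of the Golod--Shafarevich inequality.

\begin{lemma}\label{aux}
Assume that the forms $\lambda_i,\mu_i$ are generic and that $q\geq11(k+1)$. Let $e_0,e_1\in\Q^{k+1}$ be linearly independent. Then for some $m\geq1$ there is a homogeneous polynomial
$$M\in(J_1^m\cdots J_q^m):\mathfrak m^\infty$$
with $\deg M<mq$ and $M(e_0,e_1)\neq0$.
\end{lemma}

\begin{proof}
Put $\mathfrak a_0=S$ and $\mathfrak a_i=(J_1^m\cdots J_i^m):\mathfrak m^\infty$, so that $\mathfrak a_i\supset J_i^m\mathfrak a_{i-1}$. For a graded module $E$ and $0<s<1$, write $\mathsf H(E)=\sum_d(\dim E_d)s^d$.

Fix $i$, and let $\mathfrak a=\mathfrak a_{i-1}$, $J=J_i$ and $\lambda=\lambda_i(x)$. No associated prime of $S/\mathfrak a$ contains $\mathfrak m$. These primes are defined over the algebraic closure of the field generated by the coefficients of the preceding forms. By genericity, none of them contains $\lambda$. Hence $\mathfrak a\cap\lambda S=\lambda\mathfrak a$, and $\mathfrak a/\lambda\mathfrak a$ embeds in the domain $S/\lambda S$, in which $\mu_i(x)\lambda_i(\xi)\neq0$. So the two generators of $J$, which have degrees $1$ and $2$, form a regular sequence on the module $\mathfrak a$.

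It follows that $\mathsf H(\mathfrak a/J\mathfrak a)=(1-s)(1-s^2)\mathsf H(\mathfrak a)$, and that $\bigoplus_jJ^j\mathfrak a/J^{j+1}\mathfrak a$ is the module of polynomials in these two generators with coefficients in $\mathfrak a/J\mathfrak a$ \cite[Theorem 16.2]{Ma}. Therefore
\begin{align*}
\mathsf H(\mathfrak a_i)\geq\mathsf H(J^m\mathfrak a)&=(1-s)(1-s^2)\Big(\sum_{j_1+j_2\geq m}s^{j_1+2j_2}\Big)\mathsf H(\mathfrak a)\\
&=s^m(1+s-s^{m+1})\,\mathsf H(\mathfrak a_{i-1}).
\end{align*}
Multiplying these inequalities gives
$$\mathsf H(\mathfrak a_q)\geq s^{mq}(1+s-s^{m+1})^q(1-s)^{-2k-2}.$$

Suppose that $\mathfrak a_q$ has no nonzero element of degree less than $mq$. For $s<\sigma<1$ we then have
$$\mathsf H(\mathfrak a_q)\leq\sum_{d\geq mq}(\dim S_d)s^d\leq(s/\sigma)^{mq}(1-\sigma)^{-2k-2},$$
and so
\begin{equation}\label{compare}
\big(\sigma^m(1+s-s^{m+1})\big)^q\leq\Big(\frac{1-s}{1-\sigma}\Big)^{2k+2}.
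\end{equation}
Take $\sigma=(5/6)^{1/m}$ and $s=\sigma^8$. The right side of \eqref{compare} is less than $64^{k+1}$. As $m\to\infty$, the base on the left side tends to $\frac56\big(2-(\frac56)^8\big)>1.47$. Since $1.47^{11}>69$, inequality \eqref{compare} fails for large $m$. Thus $\mathfrak a_q$ contains a nonzero homogeneous polynomial $M_0$ of degree less than $mq$.

It remains to arrange the nonvanishing. Let $K$ be the field generated by the coefficients of all the forms. As $\mathfrak a_q$ is defined over $K$, we may take $M_0$ with coefficients in $K$. The orbit of $(e_0,e_1)$ under $\mathrm{GL}_{k+1}(\Q)$ is Zariski dense, so $M_0(\gamma e_0,\gamma e_1)\neq0$ for some $\gamma$ in this group. By genericity, there is an automorphism $\tau$ of $K$ which takes each $\lambda_i,\mu_i$ to $\lambda_i\circ\gamma^{-1},\mu_i\circ\gamma^{-1}$. Then $M(x,\xi)=M_0^\tau(\gamma x,\gamma\xi)$ lies in $\mathfrak a_q$, and $M(e_0,e_1)\neq0$.
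\end{proof}

We combine this with the usual vanishing argument for logarithmic jet differentials.

\begin{theorem}\label{flagthm}
Let $f\colon\C\to\P^k$ be a transcendental entire curve not contained in a hyperplane. Assume that it has a reduced representation $\tilde f=(f_0,\ldots,f_k)$ of finite order such that $\tilde f(0)$ and $\tilde f'(0)$ are linearly independent vectors of $\Q^{k+1}$. Let $\lambda_i,\mu_i$, $1\leq i\leq q$, be generic linear forms such that every zero of $\lambda_i(\tilde f)$ is a zero of $\mu_i(\tilde f)$. Then $q<11(k+1)$.
\end{theorem}

\begin{proof}
Suppose that $q\geq11(k+1)$. Take $m$ and $M$ from Lemma \ref{aux}, with $(e_0,e_1)=(\tilde f(0),\tilde f'(0))$, and put
$$h=\frac{M(\tilde f,\tilde f')}{\prod_i\lambda_i(\tilde f)^m}\not\equiv0,\qquad \eta_i=\mu_i(\tilde f)\,\frac{\lambda_i(\tilde f)'}{\lambda_i(\tilde f)}.$$
A logarithmic derivative has only simple poles, so each $\eta_i$ is entire. For some $a\geq0$ we have $x_j^aM\in J_1^m\cdots J_q^m$ for all $j$. Expanding in the generators, we obtain
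\begin{equation}\label{local}
f_j^a\,h=P_j(\tilde f,\tilde f',\eta_1,\ldots,\eta_q),\qquad j=0,\ldots,k,
\end{equation}
where $P_j$ is a homogeneous polynomial of degree $a+\deg M-mq$. The $f_j$ have no common zero, so $h$ is entire.

Let $D=1+\sum_j|f_j'/f_j|+\sum_i|\lambda_i(\tilde f)'/\lambda_i(\tilde f)|$. Each argument of $P_j$ is $O(D\|\tilde f\|)$. Using \eqref{local} with $|f_j|$ maximal, we get
$$\log|h|\leq-(mq-\deg M)\log\|\tilde f\|+a\log D+O(1).$$
We average over the circle of radius $R\geq2$. The mean of $\log|h|$ is bounded below, because $h$ is entire and nonzero. The mean of $\log D$ is $O(\log R)$, by the lemma on the logarithmic derivative for functions of finite order. Since $mq>\deg M$, we find $T_f(R)=O(\log R)$, a contradiction.
\end{proof}

\section{Hyperbolicity}\label{hyp}

We count conditions on generic forms by means of transcendence degrees.

\begin{definition}
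Let $L\subset\C$ be a finitely generated field, and let $c_1,\ldots,c_r$ be finite tuples of complex numbers. Put $L_0=L$ and $L_i=L(c_1,\ldots,c_i)$. The \emph{defect} $\delta_i$ of $c_i$ is the number of its entries minus $\trdeg(L_i/L_{i-1})$.
\end{definition}

If the entries of all the tuples are jointly algebraically independent over $\Q$, then additivity of transcendence degree gives
\begin{equation}\label{defect}
\delta_1+\cdots+\delta_r\leq\trdeg(L/\Q).
\end{equation}
The following theorem contains Theorem \ref{example}.

\begin{theorem}\label{thmA}
In Subsection \ref{global}, let $Y=\P^n$ and $r\geq n+13$, and let the forms $u_i,v_i,w_i$ be generic. Then $X_t$ is hyperbolic for all sufficiently small $t\neq0$.
\end{theorem}

\begin{proof}
Suppose not, and take $f$ and $I$ from Proposition \ref{limit}. Let $\tilde f$ be a reduced representation of finite order. Let $V\subset\C^{n+1}$ be the span of its image, and write $\dim V=k+1\geq2$. By (i), the functions $(u_i/v_i)\circ f$ with $i\in I$ are algebraically independent over $\C$. They come from rational functions on $\P(V)$, so $|I|\leq k$.

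After a translation of the variable, $e_0=\tilde f(0)$ and $e_1=\tilde f'(0)$ are linearly independent. Let $L$ be the field generated by the coordinates of $e_0$ and $e_1$ and by the affine coordinates of $V$ in the Grassmannian. Since $e_0,e_1\in V$, we have
$$\trdeg(L/\Q)\leq(k+1)(n-k)+2(k+1).$$
Complete $e_0,e_1$ to a basis $e_0,\ldots,e_k$ of $V$ with coordinates in $L$. Let $c_i$ be the tuple of coefficients of $u_i,v_i,w_i$. As the $e_j$ extend to a basis of $L^{n+1}$, the defect $\delta_i$ is at least $3(k+1)$ minus the transcendence degree over $L_{i-1}$ of the numbers $u_i(e_j),v_i(e_j),w_i(e_j)$, $0\leq j\leq k$.

Let $i\notin I$. If $v_i$ vanishes on $V$, then $\delta_i\geq k+1$. Otherwise (ii) gives $u_i=p_iv_i$ on $V$ for some $p_i\in\C$. In this case $\delta_i\geq k$, and equality forces the $2k+3$ numbers $p_i,v_i(e_j),w_i(e_j)$ to be algebraically independent over $L_{i-1}$. Let $Q$ be the set of $i\notin I$ with $\delta_i=k$. By \eqref{defect},
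$$(k+1)(r-k)-|Q|\leq(k+1)(n-k+2),$$
and therefore $|Q|\geq(k+1)(r-n-2)\geq11(k+1)$.

Identify $V$ with $\C^{k+1}$ by the basis $e_j$. The restrictions to $V$ of the forms $v_i,w_i$ with $i\in Q$ are then generic. For these indices $p_i$ is transcendental, so by (iii) every zero of $v_i(\tilde f)$ is a zero of $w_i(\tilde f)$. This contradicts Theorem \ref{flagthm}.
\end{proof}

In small dimension it is better to choose another base $Y$. Let $r=n\geq2$, and let $u_1,v_1,\ldots,u_n,v_n$ be the coordinates of $\P^{2n-1}$. We take
\begin{equation}\label{baseY}
Y=\{G_1=\cdots=G_{n-1}=0\}\subset\P^{2n-1},\qquad\deg G_j\geq2,
\end{equation}
and we assume that the collection $G_1,\ldots,G_{n-1},w_1,\ldots,w_n$ is generic. For $p\in(\P^1)^n$, let $\Pi_p\simeq\P^{n-1}$ be the subspace where each $(u_i,v_i)$ lies on the line $p_i\subset\C^2$. The next lemma counts excess intersections by their linear span, as in \cite{Ts}.

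\begin{lemma}\label{finite}
The set $Y\cap\Pi_p$ is finite for every $p\in(\P^1)^n$.
\end{lemma}

\begin{proof}
Suppose that it contains an irreducible curve $\Gamma$. Let $V_0$ be the linear span of $\Gamma$, of dimension $k$, so that $1\leq k\leq n-1$. The pair $(p,V_0)$ is defined over a field $L$ of transcendence degree at most $n+(k+1)(n-1-k)$. Inductively, let $V_j$ be an irreducible component of $V_{j-1}\cap\{G_j=0\}$ which contains $\Gamma$. The dimension drops at most $k-1$ times, so $G_j$ vanishes on $V_{j-1}$ for at least $n-k$ indices $j$.

The variety $V_{j-1}$ is defined over the algebraic closure of the field generated over $L$ by the coefficients of $G_1,\ldots,G_{j-1}$. It contains an irreducible curve spanning a $\P^k$, so it imposes at least $2k+1$ independent conditions on forms of any degree $\geq2$. Thus each of these $G_j$ has defect at least $2k+1$, and \eqref{defect} gives
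$$(n-k)(2k+1)\leq n+(k+1)(n-1-k).$$
This says that $k(n-k)+k+1\leq n$, which is false because $k(n-k)\geq n-1$.
\end{proof}

We need two results from Nevanlinna theory on abelian varieties.

\begin{theorem}\label{NWY}
Let $A$ be an abelian variety of positive dimension.
\begin{itemize}
\item[(a)] Let $W\to A$ be a finite surjective morphism from a normal variety. If $W$ contains a Zariski dense entire curve, then $W$ is an abelian variety.
\item[(b)] Let $g\colon\C\to A$ have Zariski dense image, and let $D$ be an ample effective divisor. Then the Zariski closure of $g(\C)\cap D$ contains an irreducible component of $D$.
\end{itemize}
\end{theorem}

For (a), the main theorem of Noguchi, Winkelmann and Yamanoi \cite{NWY} shows that $W$ has Kodaira dimension zero, and then $W\to A$ is \'etale by Kawamata \cite{Ka}. Part (b) follows from two estimates of Yamanoi \cite{Ya}. For each $\epsilon>0$, and $R$ outside a set of finite measure, he proves that
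$$T_g(R,D_{\rm red})\leq N_g^{(1)}(R,D)+\epsilon T_g(R),\qquad N_g^{(1)}(R,Z)\leq\epsilon T_g(R)$$
when $Z\subset A$ has codimension at least two. Here $N^{(1)}_g$ counts points without multiplicity.

\begin{theorem}\label{thmB}
In Subsection \ref{global}, let $r=n\geq2$, and let $Y$ and the forms $u_i,v_i,w_i$ be as in \eqref{baseY}. Then $X_t$ is hyperbolic for all sufficiently small $t\neq0$.
\end{theorem}

\begin{proof}
Suppose not, and take $f$, $I$, $g$ and $A$ from Proposition \ref{limit}. For $i\notin I$, let $p_i\in\P^1$ be the constant value of $(u_i:v_i)\circ f$. If both coordinates vanish identically, we put $p_i=(0:1)$. By Lemma \ref{finite}, the set $I$ is not empty. Let $L$ be the field of definition of the $p_i$ with $i\notin I$. We compute defects over $L$, first for the tuple $G$ of coefficients of all the $G_j$, and then for $w_1,\ldots,w_n$.

A point $a\in A$ completes the $p_i$ to a point $p(a)\in(\P^1)^n$, through the maps $C_i\to\P^1$. Put
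$$\Pi=\{(x,a)\in\P^{2n-1}\times A:\ x\in\Pi_{p(a)}\},\qquad Z=\Pi\cap(Y\times A).$$
The morphism $Z\to A$ is finite by Lemma \ref{finite}. Let $W$ be the normalization of the Zariski closure of $(f,g)(\C)$. This closure dominates $A$, so it is an irreducible component of $Z$. In particular, $W$ is defined over $\overline{L(G)}$. The curve $(f,g)$ lifts to $W$, and so $W$ is an abelian variety by Theorem \ref{NWY}(a).

We claim that $G$ has positive defect. The variety $\Pi$ is defined over $L$. It is the bundle of lines in $\O_A^{\,n-|I|}\oplus\bigoplus_{i\in I}\L_i^{-1}$, where $\L_i$ is the pull-back of $\O_{C_i}(1)$. If $G$ had defect zero, then by Bertini's theorem $Z$ would be smooth of codimension $n-1$ in $\Pi$. Writing $H$ for the hyperplane class of $\P^{2n-1}$, adjunction would give
$$K_Z=\Big(\sum_j\deg G_j-n\Big)H+\sum_{i\in I}\L_i.$$
This class is ample, because $\sum\deg G_j\geq2n-2\geq n$ and $Z\to A$ is finite. Then no component of $Z$ could be an abelian variety, which proves the claim.

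The map $W\to\P^{2n-1}$ is generically finite onto its image, since the ratios $u_i/v_i$ with $i\in I$ determine the point of $A$ up to finitely many choices. So $H$ is big and nef on the abelian variety $W$, and hence ample. Let $i\notin I$ be an index with $p_i$ transcendental. Then $v_i$ defines an ample divisor on $W$. By (iii) and Theorem \ref{NWY}(b), the form $w_i$ vanishes on a component of this divisor. That component is defined over $\overline{L(G)}$, so $w_i$ has positive defect.

There are at least $\trdeg(L/\Q)$ such indices. Together with the claim, this contradicts \eqref{defect}.
\end{proof}

We can now write down the families of Theorem \ref{main}. A degree $d_j\geq3$ can be used for a block of type $(d_j)$, and two degrees equal to $2$ can be used for a block of type $(2,2)$.

In case (a) we obtain $\lfloor(c+b)/2\rfloor\geq n+13$ blocks, and we take $X_t$ as in Theorem \ref{thmA}. In case (b), let $b'=\min\{b,n\}$. We form $b'$ blocks from degrees at least $3$, and $n-b'$ blocks from pairs of quadrics. There are enough quadrics, since $b<n$ implies $c-b\geq2(n-b)$. This leaves $c+b'-2n\geq n-1$ degrees. We use $n-1$ of them for the $G_j$, and we take $X_t$ as in Theorem \ref{thmB}.

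In both cases, for each unused degree $d_j$ we add a variable $s_j$ and the equation $s_j^{d_j}=0$. The result is a list of forms $E_{1,t},\ldots,E_{c,t}$ of degrees $d_1,\ldots,d_c$ on $\P^{n+c}$, whose zero set is $X_t$.

\begin{corollary}\label{families}
Assume (a) or (b) of Theorem \ref{main}, and fix a sufficiently small $t\neq0$. Let $\Phi_1,\ldots,\Phi_c$ be any forms which define a smooth complete intersection of multidegree $(d_1,\ldots,d_c)$ in $\P^{n+c}$. Then
$$E_{1,t}+\epsilon\,\Phi_1=\cdots=E_{c,t}+\epsilon\,\Phi_c=0$$
is a smooth hyperbolic complete intersection of dimension $n$ for all sufficiently small $\epsilon\neq0$.
\end{corollary}

\begin{proof}
Defining a smooth complete intersection is a Zariski open condition. It holds at $\epsilon=\infty$, and hence for all but finitely many $\epsilon$. If there were entire curves for a sequence $\epsilon\to0$, then Brody's lemma would give an entire curve in $X_t$. This is excluded by Theorems \ref{thmA} and \ref{thmB}.
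\end{proof}

\begin{remark}
By the same argument, all small perturbations of the $E_{j,t}$ define hyperbolic varieties. The generic coefficients and $t$ can be chosen real. So in each multidegree of Theorem \ref{main} there are smooth hyperbolic complete intersections defined over $\Q$.
\end{remark}

In view of \cite{Seo}, one expects hyperbolic complete intersections to exist exactly when $\sum(d_j-1)\geq\max\{2n-1,4\}$. We do not reach this whole range. For quadrics and cubics, the multidegrees not covered above all satisfy $2n-1\leq\sum(d_j-1)\leq2n+25$. An equation of degree greater than $3$ contributes no more than a cubic to our construction, so we obtain nothing in small codimension. For surfaces of codimension at least $4$, the only multidegree not covered is $(2,2,2,2)$.

\end{document}
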